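\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper, top=2cm, bottom=2cm, hmargin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Ric}{\overline{\operatorname{Ric}}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Random distance functions and Michael--Simon inequalities]{Random distance functions and Michael--Simon inequalities: constants independent of the codimension}
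\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C40, 46E35}
\keywords{Michael--Simon inequality, intermediate Ricci curvature, asymptotic volume ratio, ABP method, partial balayage}

\begin{document}

\begin{abstract}
We prove a Michael--Simon Sobolev inequality for $n$-dimensional submanifolds of manifolds with nonnegative $(n-1)$-intermediate Ricci curvature, with an explicit constant that depends only on $n$ and on the asymptotic volume ratio $\theta$. The previously known constant tends to zero as the codimension grows. Ours is within a universal factor of the optimal one whenever $\theta\ge e^{-n}$. We also show that the inequality holds in every codimension with the asymptotically sharp constant $(1-o(1))\,n(\theta|\B^n|)^{1/n}$ as $n\to\infty$, provided that $\log(1/\theta)=o(n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

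The Alexandrov--Bakelman--Pucci (ABP) method proves Sobolev inequalities on a submanifold by touching the solution of a Neumann problem with distance functions from faraway points \cite{Brendle2023}. The Neumann data have to dominate the conormal derivative of every such distance function. In high codimension this is wasteful, since a typical distance function has a gradient that is almost normal to the submanifold. In this paper we choose the distance functions at random and pay only for their typical behaviour. This removes the codimension from the Sobolev constant.

Let $(M^{n+m},\overline g)$ be a complete noncompact Riemannian manifold, where $n\ge2$ and $m\ge1$. The condition $\Ric_k\ge0$ means that $\sum_{i=1}^k\langle\overline R(v,e_i)e_i,v\rangle\ge0$ for all orthonormal vectors $v,e_1,\dots,e_k$. It implies $\Ric_\ell\ge0$ for $\ell\ge k$. In particular it implies $\Ric\ge0$, so that the asymptotic volume ratio
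\[
\theta:=\lim_{R\to\infty}\frac{\vol(B_o(R))}{|\B^{n+m}|R^{n+m}}\in[0,1]
\]
exists. Let $\Sigma^n$ be a compact immersed submanifold, possibly with smooth boundary, and let $H$ be its unnormalized mean curvature vector. For a function $f\ge0$ on $\Sigma$, set
\[
P(f):=\int_\Sigma\sqrt{|\nabla f|^2+f^2|H|^2}\,d\vol_\Sigma+\int_{\partial\Sigma}f\,d\vol_{\partial\Sigma}.
\]
Kwong, Lee, and Ricci \cite[Theorem 1.2]{KLR} proved that, if $\Ric_{n-1}\ge0$ and $m\ge2$, then
\begin{equation}\label{eq:KLR}
P(f)\ge C_{n,m}\,\theta^{\frac1n}\,\|f\|_{L^{\frac n{n-1}}(\Sigma)},
\qquad
C_{n,m}:=n\left(\frac{(n+m)|\B^{n+m}|}{m|\B^m|}\right)^{\frac1n}.
\end{equation}
The same inequality had been obtained by Brendle \cite{Brendle2023} under nonnegative sectional curvature, and by Ma and Wu \cite{MaWu} under an intermediate Ricci condition that depends on $m$; see also Wang \cite{Wang}.

The hypothesis of \eqref{eq:KLR} does not involve the codimension, but the conclusion does. Indeed,
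\[
C_{n,m}=n\sqrt\pi\left(\frac{\Gamma(\frac m2)}{\Gamma(\frac{n+m}2)}\right)^{\frac1n}\le n\sqrt{\frac{2\pi}{m}},
\]
so \eqref{eq:KLR} becomes empty as $m\to\infty$. The best one can hope for is
\begin{equation}\label{eq:sharp}
P(f)\ge n\bigl(\theta|\B^n|\bigr)^{\frac1n}\|f\|_{L^{\frac n{n-1}}(\Sigma)}
\qquad\text{for every }m;
\end{equation}
see Example~\ref{ex:cone}. For $m=2$ this is \eqref{eq:KLR}. For comparison with the results below, recall that $n|\B^n|^{1/n}\le\sqrt{2\pi en}$, and that the two sides are asymptotic as $n\to\infty$.

Our first result gives a constant that does not depend on $m$.

\begin{theorem}[Codimension-free Michael--Simon inequality]\label{thm:free}
Let $(M^{n+m},\overline g)$ be complete and noncompact, with $n\ge2$, $m\ge1$, $\Ric_{n-1}\ge0$, and $\theta>0$. Let $\Sigma^n$ be a compact immersed submanifold, possibly with smooth boundary. Then every positive smooth function $f$ on $\Sigma$ satisfies
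\[
P(f)\ge\frac{n\,\theta^{\frac1n}}{2\sqrt{n+\log(1/\theta)}}\;\|f\|_{L^{\frac n{n-1}}(\Sigma)}.
\]
\end{theorem}

Thus $\log(1/\theta)$ takes over the role that $m$ plays in \eqref{eq:KLR}. Theorem~\ref{thm:free} improves \eqref{eq:KLR} as soon as $m>8\pi(n+\log(1/\theta))$, by a factor that grows like $\sqrt m$. If $\theta\ge e^{-n}$, its constant is within a factor $12$ of the one in \eqref{eq:sharp}.

Our second result shows that \eqref{eq:sharp} is asymptotically true in high dimension, uniformly in the codimension.

\begin{theorem}[Asymptotically sharp Michael--Simon inequality]\label{thm:asymptotic}
There is a universal constant $C_0$ such that, under the assumptions of Theorem~\ref{thm:free},
\[
P(f)\ge\left[1-C_0\left(\frac{\log(n/\theta)}{n}\right)^{\frac16}\right]n\bigl(\theta|\B^n|\bigr)^{\frac1n}\,\|f\|_{L^{\frac n{n-1}}(\Sigma)}.
\]
\end{theorem}

The bracket tends to $1$ as $n\to\infty$ whenever $\log(1/\theta)=o(n)$. By contrast, if $m/n\to a>0$, then $C_{n,m}/(n|\B^n|^{1/n})$ tends to $(a^a/(1+a)^{1+a})^{1/2}<1$.

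We do not prove \eqref{eq:sharp} for fixed $n$, and we do not know whether the logarithm in Theorem~\ref{thm:free} is necessary. Remark~\ref{rem:limit} shows that it cannot be removed using only the two properties of distance functions on which our proofs rest.

More is known when $M$ is Euclidean. There the inequality goes back to Allard \cite{Allard} and to Michael and Simon \cite{MS}, and it holds with a constant depending only on $n$; see also Castillon \cite{Castillon}. The sharp constant was found by Brendle \cite{Brendle2021} for $m\le2$ and by Han and Xu \cite{HanXu} for $m\le4$. The recent preprint \cite{Surfaces} treats minimal surfaces in arbitrary codimension. For sharp inequalities with exponent $p\ge2$, see Case and Mengesha \cite{CM} and Xu and Zhu \cite{XuZhu}. The Euclidean $L^1$ arguments that go beyond the constant $C_{n,m}$ use radial vector fields, linear projections, or the convexity of the fibres of the contact set. A lower curvature bound does not supply these tools. To our knowledge, \eqref{eq:KLR} was the best inequality available for general submanifolds in our setting, even under nonnegative sectional curvature.

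Let us describe the proofs. A suitably scaled distance function from a random faraway point has two properties. Its gradient at each point has a law bounded by about $\theta^{-1}$ times the Gaussian law. Moreover, its restriction to $\Sigma$ is almost subharmonic, apart from terms coming from $H$ and $\partial\Sigma$. Gaussian laws already appear in the ABP proofs of logarithmic Sobolev inequalities \cite{BrendleLog,LeeRicci}, where $\nabla f$ and $H$ enter quadratically. Here we have only an $L^1$ bound, and the Gaussian tails are an obstacle. We remove them by an obstacle problem, which is a form of partial balayage \cite{GS}. This spoils the gradient on a small set, and we repair the damage by adding smaller independent copies. The volume of $\Sigma$ is then estimated by counting maxima, in the manner of the Kac--Rice formula \cite{AW}. For Theorem~\ref{thm:asymptotic} we also spread the error terms by a resolvent and sum many independent copies. The density of the sum is bounded by the sharp Young inequality \cite{Beckner,BL}, a device familiar from the study of sums of independent random variables \cite{BC}.

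The paper is arranged as follows. Section~\ref{sec:random} constructs the random distance functions and proves the ABP estimate. Theorems~\ref{thm:free} and~\ref{thm:asymptotic} are proved in Sections~\ref{sec:free} and~\ref{sec:asymptotic}, respectively. Section~\ref{sec:applications} gives the isoperimetric consequence and discusses sharpness.

\section{Random distance functions and an ABP estimate}\label{sec:random}

Throughout, $M$ and $\Sigma$ are as in Theorem~\ref{thm:free}, $N:=n+m$, and $\nu$ is the outward conormal of $\partial\Sigma$. We write $\nabla$ for the gradient on $\Sigma$ and $\overline\nabla$ for that on $M$. Integrals without an indicated measure are taken with respect to the Riemannian volume. Since $t\mapsto t^{(n-1)/n}$ is subadditive, we may assume that $\Sigma$ is connected.

For a positive smooth function $f$, set
\[
L_fc:=f^{-1}\operatorname{div}_\Sigma(f\nabla c),\qquad
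\cE_f(c,\psi):=\int_\Sigma f\langle\nabla c,\nabla\psi\rangle,
\]
and define the measure
\[
\beta_f:=|\nabla f+fH|\,d\vol_\Sigma+f\,d\vol_{\partial\Sigma},
\]
whose total mass is $P(f)$. For $c\in H^1(\Sigma)$, the notation $-L_fc\le\varphi$ means that
\[
\cE_f(c,\psi)\le\int_\Sigma\psi\varphi f\qquad\text{for every Lipschitz function }\psi\ge0\text{ on }\Sigma.
\]
No boundary condition is imposed on $\psi$, so for smooth $c$ this includes $\partial_\nu c\le0$. If $\varphi\in L^2$, the inequality extends to all nonnegative $\psi\in H^1(\Sigma)$.

We denote by $\gamma$ the standard Gaussian density on a Euclidean space, and by $\gamma_\eps$ the centered Gaussian density with covariance $\eps^2I$. Fix a number $\vartheta\in(0,\theta)$, which will eventually tend to $\theta$. We call a random vector \emph{dominated} if its law has a density bounded by $\vartheta^{-1}\gamma$. Orthogonal projections of dominated vectors are dominated.

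\subsection{Random distance functions}

The curvature assumption enters through Bishop's volume comparison and through the following estimate. The estimate is essentially contained in \cite[Proposition 2.3 and Lemma 4.3]{KLR}.

\begin{lemma}\label{lem:hessian}
Let $d_q:=d(\cdot,q)$ and $x\notin\Cut(q)\cup\{q\}$. Then $\tr_\Pi\overline\nabla^2d_q\le n/d_q(x)$ for every $n$-plane $\Pi\subset T_xM$.
\end{lemma}

\begin{proof}
Let $\sigma:[0,1]\to M$ be the minimizing geodesic from $x$ to $q$, with unit tangent $T$. Choose an orthonormal basis $E_1,\dots,E_n$ of $\Pi$ with $E_2,\dots,E_n\perp T$. Write $E_1=\cos\alpha\,T+\sin\alpha\,\xi$, where $\xi$ is a unit vector orthogonal to $T,E_2,\dots,E_n$. Extend these vectors by parallel transport. If $K$ denotes sectional curvature, then
\[
\mathcal R:=\sum_{i=1}^n\langle\overline R(T,E_i)E_i,T\rangle=\sin^2\alpha\,K(T,\xi)+\sum_{i=2}^nK(T,E_i).
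\]
This is a convex combination of an $n$-Ricci curvature and an $(n-1)$-Ricci curvature, so $\mathcal R\ge0$. The index lemma for the fields $(1-s)E_i$ gives
\[
\tfrac12\tr_\Pi\overline\nabla^2d_q^2\le n-d_q(x)^2\int_0^1(1-s)^2\mathcal R\,ds\le n.
\]
Finally, $d_q\overline\nabla^2d_q\le\frac12\overline\nabla^2d_q^2$.
\end{proof}

\begin{proposition}\label{prop:random}
Let $f$ be positive and smooth, and let $\eta>0$. There are a random Lipschitz function $b$ on $\Sigma$, a random Borel function $g$ on $\Sigma$, and a constant $\rho_0$, with $|\nabla b|\le\rho_0$ and $|g|\le\rho_0$, such that the following hold.
\begin{enumerate}
\item For every $x\in\Sigma$, both $\nabla b(x)\in T_x\Sigma$ and $g(x)\in\R$ are dominated.
\item Almost surely, every nonnegative $\psi\in H^1(\Sigma)$ satisfies
\begin{equation}\label{eq:weak}
\cE_f(b,\psi)\le\int\psi g\,d\beta_f+\eta\int_\Sigma\psi f.
\end{equation}
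\end{enumerate}
\end{proposition}

\begin{proof}
Fix $o\in M$ and let $R_0:=\max_\Sigma d(o,\cdot)$. For large $R$, let $q$ be uniformly distributed in $A_R:=B_o(R)\setminus B_o(\sqrt R)$. Let $\rho$ be independent of $q$, distributed as the norm of a standard Gaussian vector in $\R^N$ conditioned to be at most $\rho_0$. Set
\[
b:=-\rho\,d_q,\qquad G:=\overline\nabla b,
\]
with $G:=0$ on $\Cut(q)$.

For fixed $x\in\Sigma$, almost surely $q\notin\Cut(x)$. Then $G(x)=\rho\xi$, where $\xi$ is the initial direction of the minimizing geodesic from $x$ to $q$. By Bishop's comparison, every Borel set $A$ in the unit sphere of $T_xM$ satisfies
\[
\mathbb P(\xi\in A)\le\frac{|A|}{|\mathbb S^{N-1}|}\cdot\frac{|\B^N|(R+R_0)^N}{\vol(A_R)}.
\]
The last factor tends to $\theta^{-1}<\vartheta^{-1}$. Hence, if we first take $\rho_0$ large and then $R$ large, $G(x)$ is dominated for every $x\in\Sigma$. We may also arrange that $n\rho_0/(\sqrt R-R_0)\le\eta$.

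By Fubini's theorem, almost surely $\Cut(q)$ is a null set for both $\vol_\Sigma$ and $\vol_{\partial\Sigma}$. For such $q$, we claim that every Lipschitz function $\psi\ge0$ satisfies
\begin{equation}\label{eq:divergence}
\int_\Sigma\langle\nabla\psi+\psi H,G\rangle\le\int_{\partial\Sigma}\psi\langle\nu,G\rangle+\eta\int_\Sigma\psi.
\end{equation}
By a partition of unity, we may assume that the support of $\psi$ is mapped into a small chart of $M$. In this chart $b$ is semiconvex. Thus its distributional Hessian $\mathcal H_{ij}:=\partial_i\partial_jb-\Gamma_{ij}^k\partial_kb$ is a measure, and $\mathcal H+C\overline g\,dx\ge0$ for some $C$. In particular, the singular part of $\mathcal H$ is nonnegative, while its density is controlled by Lemma~\ref{lem:hessian}.

Let $b_s$ be the mollification of $b$ at scale $s$ in the chart. Since $b$ is Lipschitz, $\overline\nabla^2b_s$ differs from the mollification of $\mathcal H$ by $O(s)$. The trace of a nonnegative form over a fixed $n$-plane changes by a factor $1+O(s)$ when the point at which $\overline g$ is evaluated moves by $s$. Applying this to $\mathcal H+C\overline g\,dx$, we obtain
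\[
\tr_{T_x\Sigma}\overline\nabla^2b_s\ge-\eta-O(s)\qquad\text{on }\operatorname{supp}\psi.
\]
The divergence theorem on $\Sigma$ for $\psi\overline\nabla b_s$ now gives \eqref{eq:divergence} with $\overline\nabla b_s$ in place of $G$, up to an error $O(s)$. Since $\overline\nabla b_s\to G$ boundedly outside $\Cut(q)$, the claim follows.

Define $g:=\langle G,\nu\rangle$ on $\partial\Sigma$. In the interior, define $g:=\langle G,E\rangle$, where $E$ is a Borel unit vector field satisfying $\nabla f+fH=-|\nabla f+fH|E$. Then (1) holds, and (2) is \eqref{eq:divergence} applied to $f\psi$.
\end{proof}

\subsection{An ABP estimate for weak subsolutions}

The next lemma expresses in integral form the fact that a function has a maximum. Its proof uses the Jacobian computation of \cite{Brendle2021} for an auxiliary embedding, with very small slopes.

\begin{lemma}\label{lem:ABP}
Let $f$ be positive and smooth. There are a constant $C=C(\Sigma,f)$ and, for each $r>0$, a bounded continuous function $k_r\ge0$ on $T\Sigma$ with the following properties. Each $k_r(x,\cdot)$ is a probability density on $T_x\Sigma$. Moreover, if $c\in H^1(\Sigma)$ satisfies $-L_fc\le\varphi$, where $\varphi\in L^2(\Sigma)$ is bounded above, then
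\begin{equation}\label{eq:ABP}
1\le\int_\Sigma\Bigl(\frac{\varphi(x)}{n}+Cr\Bigr)_+^n\,k_r(x,\nabla c(x))\,d\vol_\Sigma(x).
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth isometric embedding $\iota:\Sigma\to\R^d$ with $d>n$. Fix also a smooth function $\chi$ with $\partial_\nu\chi=1$ on $\partial\Sigma$, and set
\[
k_r(x,z):=\frac{|\B^{d-n}|}{|\B^d|r^d}\bigl(r^2-|z-r\nabla\chi(x)|^2\bigr)_+^{\frac{d-n}2}.
\]

Suppose first that $c$ and $\varphi$ are smooth and that $\partial_\nu c=0$. For $a\in\R^d$ with $|a|<r$, the function $r\chi-c-\langle a,\iota\rangle$ has positive conormal derivative. It therefore attains its minimum at an interior point $x$. There $a=\nabla(r\chi-c)(x)+y$, with $y$ normal to $\iota(\Sigma)$.

At such a pair $(x,y)$, the Jacobian of the map $(x,y)\mapsto\nabla(r\chi-c)(x)+y$ is the determinant of the nonnegative form $\nabla^2(r\chi-c)-\langle\mathrm{II}_\iota,y\rangle$. Since $|y|$ and $|\nabla c(x)|$ are $O(r)$, the trace of this form is at most $\varphi(x)+nCr$. The arithmetic--geometric mean inequality and the area formula, followed by integration in $y$, give \eqref{eq:ABP}.

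In general, let $T_t$ be the Neumann heat semigroup of $L_f$. It is self-adjoint and preserves positivity, so $-L_fT_tc\le T_t\varphi$. The first case applies to $T_tc$ and $T_t\varphi$. As $t\downarrow0$, we have $\nabla T_tc\to\nabla c$ and $T_t\varphi\to\varphi$ in $L^2$, while $T_t\varphi\le\sup\varphi$. Dominated convergence along a subsequence completes the proof.
\end{proof}

\section{A Sobolev inequality independent of the codimension}\label{sec:free}

In this section, $f$ is positive and smooth, $\mu$ is a probability measure on $\Sigma$ with a positive smooth density, and $h$ is any number with $h>P(f)$.

\subsection{Removing the Gaussian tails}

Take $b$ and $g$ from Proposition~\ref{prop:random}, with $\eta$ so small that $\eta f\,d\vol_\Sigma\le(h-P(f))\,\mu$. Let $u_0\in H^1(\Sigma)$ solve the Neumann problem
\[
\cE_f(u_0,\psi)=\int\psi\,d\beta_f-P(f)\int\psi\,d\mu\qquad\text{for all }\psi\in H^1(\Sigma).
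\]

\begin{lemma}\label{lem:truncation}
For each $t\ge1$ there is a random function $b^t\in H^1(\Sigma)$, determined by $(b,g)$, such that
\begin{equation}\label{eq:truncated}
\cE_f(b^t,\psi)\le\tfrac32\,th\int\psi\,d\mu\qquad\text{for all }\psi\ge0,
\end{equation}
and such that the set $\mathcal B^t:=\{\nabla b^t\ne\nabla b-t\nabla u_0\}$ satisfies
\begin{equation}\label{eq:bad}
\E\,\mu(\mathcal B^t)\le\frac{2}{\sqrt{2\pi}}\cdot\frac{e^{-t^2/2}}{\vartheta\,t^3}.
\end{equation}
If $t\ge\rho_0$, then $\mathcal B^t$ is a null set.
\end{lemma}

\begin{proof}
Set $\alpha:=(g-t)_+\beta_f$ and $\Lambda:=th/2$. If $\alpha(\Sigma)\ge\Lambda$, put $b^t:=0$. Otherwise, minimize
\[
\tfrac12\cE_f(w,w)+\Lambda\int w\,d\mu-\int w\,d\alpha
\]
among nonnegative $w\in H^1(\Sigma)$. With $\bar w:=\int w\,d\mu$, this functional equals
\[
\tfrac12\cE_f(w,w)-\int(w-\bar w)\,d\alpha+(\Lambda-\alpha(\Sigma))\,\bar w.
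\]
By the Poincar\'e and trace inequalities, it is coercive. It has a unique minimizer $w$, which depends continuously on $\alpha\in H^1(\Sigma)^*$ and hence measurably on $g$. Put $b^t:=b-tu_0-w$.

Comparing $w$ with $w+s\psi$ and letting $s\downarrow0$ gives
\[
\cE_f(w,\psi)\ge\int\psi\,d\alpha-\Lambda\int\psi\,d\mu\qquad\text{for all }\psi\ge0.
\]
Together with \eqref{eq:weak} and the choice of $\eta$, this yields
\[
\cE_f(b^t,\psi)\le\bigl(tP(f)+(h-P(f))+\Lambda\bigr)\int\psi\,d\mu,
\]
which implies \eqref{eq:truncated}.

Next compare $w$ with $(w-s)_+$, whose Dirichlet energy is no larger. We obtain $\Lambda\int\min\{w,s\}\,d\mu\le s\,\alpha(\Sigma)$. Dividing by $s$ and letting $s\downarrow0$ gives $\mu(\{w>0\})\le\alpha(\Sigma)/\Lambda$. Since $\nabla w=0$ almost everywhere on $\{w=0\}$, it follows that
\[
\mu(\mathcal B^t)\le\alpha(\Sigma)/\Lambda.
\]
This bound is trivially true when $\alpha(\Sigma)\ge\Lambda$. Because $g(x)$ is dominated,
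\[
\E\,\alpha(\Sigma)\le\frac{P(f)}{\vartheta\sqrt{2\pi}}\int_0^\infty s\,e^{-(t+s)^2/2}\,ds\le\frac{h\,e^{-t^2/2}}{\vartheta\sqrt{2\pi}\,t^2},
\]
and \eqref{eq:bad} follows. If $t\ge\rho_0$, then $\alpha=0$ and $w=0$.
\end{proof}

We know nothing about the law of $\nabla b^t$ on $\mathcal B^t$. The next proposition recovers a density bound by superposing independent copies. Set
\[
\tau:=\sqrt{2\bigl(n+\log(1/\vartheta)\bigr)}\ge2.
\]

\begin{proposition}\label{prop:cascade}
There are a random function $\zeta\in H^1(\Sigma)$ and a bounded deterministic function $D\ge1$ with $\int D\,d\mu\le\frac{13}{10}$, such that the following hold.
\begin{enumerate}
\item Almost surely, $\cE_f(\zeta,\psi)\le3\tau h\int\psi\,d\mu$ for all $\psi\ge0$.
\item For almost every $x$ and every Borel function $\Phi\ge0$ on $T_x\Sigma$,
\[
\E\,\Phi(\nabla\zeta(x))\le\vartheta^{-1}D(x)\,\sup_{T_x\Sigma}\,(\Phi*\gamma).
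\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_i:=\tau\sqrt{i+1}$, and choose $I$ with $t_I\ge\rho_0$. Let $(b_i,g_i)$, $0\le i\le I$, be independent copies of $(b,g)$. Apply Lemma~\ref{lem:truncation} to the $i$-th copy with $t=t_i$, denote the resulting exceptional set by $\mathcal B_i$, and set
\[
\zeta:=\sum_{i=0}^Ie^{-i}\,b_i^{t_i}.
\]
By the Cauchy--Schwarz inequality, $\sum_{i\ge0}e^{-i}\sqrt{i+1}\le(1-e^{-1})^{-3/2}<2$. Hence (1) follows from \eqref{eq:truncated}.

Put $\mathcal B_{-1}:=\Sigma$ and
\[
D(x):=\sum_{i=0}^Ie^{in}\,\mathbb P(x\in\mathcal B_{i-1}).
\]
We have $\vartheta^{-1}e^{-t_i^2/2}\le e^{-(i+1)n}$ and $t_i^3\ge8(i+1)^{3/2}$. Thus \eqref{eq:bad} gives
\[
\int D\,d\mu\le1+\frac1{10}\sum_{j\ge1}j^{-3/2}\le\frac{13}{10}.
\]

For almost every $x$, almost surely $x\notin\mathcal B_I$. Hence there is an index $i\in\{0,\dots,I\}$ with $x\in\mathcal B_{i-1}\setminus\mathcal B_i$. For this index, $\nabla\zeta(x)=e^{-i}\nabla b_i(x)+Z_i$, where
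\[
Z_i:=-e^{-i}t_i\nabla u_0(x)+\sum_{j\ne i}e^{-j}\nabla b_j^{t_j}(x).
\]
Consequently,
\[
\E\,\Phi(\nabla\zeta(x))\le\sum_{i=0}^I\E\Bigl[\mathbf 1_{\mathcal B_{i-1}}(x)\,\Phi\bigl(e^{-i}\nabla b_i(x)+Z_i\bigr)\Bigr].
\]
The pair $(\mathbf 1_{\mathcal B_{i-1}}(x),Z_i)$ is independent of $b_i$. Moreover, the density of $e^{-i}\nabla b_i(x)$ at $y$ is at most $\vartheta^{-1}e^{in}\gamma(e^iy)\le\vartheta^{-1}e^{in}\gamma(y)$. Integrating first in $b_i$ proves (2).
\end{proof}

\subsection{The Sobolev inequality}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Normalize $f$ so that $\mu:=f^{\frac n{n-1}}d\vol_\Sigma$ is a probability measure. The function $\zeta$ of Proposition~\ref{prop:cascade} satisfies
\[
-L_f\zeta\le3\tau h\,f^{\frac1{n-1}},\qquad
\E\,k_r(x,\nabla\zeta(x))\le\vartheta^{-1}(2\pi)^{-\frac n2}D(x).
\]
Apply Lemma~\ref{lem:ABP}, take expectations, and let $r\downarrow0$. We obtain
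\[
1\le\Bigl(\frac{3\tau h}{n}\Bigr)^n\vartheta^{-1}(2\pi)^{-\frac n2}\int D\,d\mu.
\]
Since $n\ge2$, it follows that
\[
h\ge\frac{\sqrt\pi}{3\sqrt{1.3}}\cdot\frac{n\,\vartheta^{\frac1n}}{\sqrt{n+\log(1/\vartheta)}}.
\]
The numerical factor exceeds $\frac12$. Let $h\downarrow P(f)$ and $\vartheta\uparrow\theta$.
\end{proof}

\section{The asymptotically sharp constant}\label{sec:asymptotic}

The argument of Section~\ref{sec:free} loses a constant factor, because it replaces $g$ by a fixed threshold. We now keep $g$ random and use $\zeta$ only as a small regularizing term. In this section $0<\eps\le\frac14$ and
\[
M_0:=\vartheta^{-1}\sqrt{e/\eps}.
\]

\subsection{Spreading the error terms}

The next lemma exchanges the measure $\beta_f$ for a function that is controlled in $L^2$. This changes the gradient of $b$, but the change appears with a favourable sign in the differential inequality.

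\begin{lemma}\label{lem:spread}
Let $f$ be positive and smooth with $\int_\Sigma f=1$, and let $h>P(f)$. There are a positive smooth function $F$ and a positive continuous function $S$ satisfying
\begin{equation}\label{eq:FS}
\int_\Sigma F=1,\qquad P(F)<2h,\qquad\int_\Sigma S^2F\le(1+2\eps)^2,
\end{equation}
together with random functions $b,\tilde b\in H^1(\Sigma)$ and a bounded random function $U$, such that the following hold. Almost surely,
\begin{equation}\label{eq:spread}
-L_F\tilde b\le h\bigl(U-\eps^{3/2}|\nabla b-\nabla\tilde b|\bigr).
\end{equation}
For almost every $x$, the vector $\nabla b(x)$ is dominated and
\begin{equation}\label{eq:moment}
\E\,e^{tU(x)}\le M_0\exp\Bigl(\frac{t^2S(x)^2}{2(1-\eps)}\Bigr)\qquad\text{for all }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth function $W>|\nabla f+fH|$ such that the measure $\beta:=W\,d\vol_\Sigma+f\,d\vol_{\partial\Sigma}$ has total mass $h$. Take $(b,g)$ from Proposition~\ref{prop:random} with $\eta f\le W-|\nabla f+fH|$, and put $\hat g:=\sqrt{1+g^2}$. Then
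\begin{equation}\label{eq:weak2}
\cE_f(b,\psi)\le\int\psi\hat g\,d\beta\qquad\text{for all }\psi\ge0.
\end{equation}
Let $\lambda:=\eps^2h^2$. For a bounded Borel function $\phi$, define $\mathcal G\phi\in H^1(\Sigma)$ by
\begin{equation}\label{eq:resolvent}
\cE_f(\mathcal G\phi,\psi)+\lambda\int_\Sigma(\mathcal G\phi)\,\psi f=\int\phi\,\psi\,d\beta\qquad\text{for all }\psi\in H^1(\Sigma).
\end{equation}
The operator $\mathcal G$ is linear and preserves positivity.

\smallskip
\emph{The weight.} The function $v:=\mathcal G1$ is smooth and positive. Set
\[
A:=\nabla\log v,\qquad Z:=\int_\Sigma\frac fv,\qquad F:=\frac f{Zv},\qquad S:=\frac{(1+\eps)\lambda v+|A|}{h}.
\]
Testing \eqref{eq:resolvent} for $\phi=1$ with $\psi=1$, $\psi=v^{-1}$, and $\psi=v^{-2}$ gives, respectively,
\[
\lambda\int_\Sigma vf=h,\qquad\int\frac{d\beta}{v}\le\lambda,\qquad\int_\Sigma|A|^2F\le\frac\lambda2.
\]
By Jensen's inequality, the first identity implies $Z\ge\lambda/h$. Therefore
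\[
\int_\Sigma(\lambda v)^2F=\frac{\lambda h}{Z}\le h^2,\qquad
P(F)\le\frac1Z\int\frac{d\beta}v+\int_\Sigma|A|F\le(1+\eps)h.
\]
These estimates prove \eqref{eq:FS}.

\smallskip
\emph{The corrected function.} Let $w:=\mathcal G(\hat g^2)$, so that $v\le w\le(1+\rho_0^2)v$. Set
\[
\kappa:=\sqrt{w/v},\qquad z:=\sqrt{vw}=\kappa v,\qquad B:=\nabla\log\kappa,\qquad\tilde b:=b-z.
\]
Let $\psi\ge0$ be Lipschitz. Test the equation for $v$ with $\psi\kappa/2$, test the equation for $w$ with $\psi/(2\kappa)$, and add. Since $\nabla z=\frac12(\kappa\nabla v+\kappa^{-1}\nabla w)$ and $\kappa^{-2}\nabla w=\nabla v+2vB$, we obtain
\[
\cE_f(z,\psi)+\int_\Sigma\psi z(\lambda-|B|^2)f=\int\frac\psi2\Bigl(\kappa+\frac{\hat g^2}{\kappa}\Bigr)d\beta\ge\int\psi\hat g\,d\beta.
\]
By \eqref{eq:weak2}, it follows that $-L_f\tilde b\le z(\lambda-|B|^2)$. Now $L_F=L_f-\langle A,\nabla\,\cdot\,\rangle$, as one sees in the weak formulation by replacing $\psi$ with $\psi/v$. Also $\nabla z=z(A+B)$. Hence
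\begin{align*}
-L_F\tilde b&\le\lambda z+\langle A,\nabla b\rangle-z\bigl(|A|^2+\langle A,B\rangle+|B|^2\bigr)\\
&\le\lambda z+\langle A,\nabla b\rangle-\frac34\frac{|\nabla z|^2}{z}.
\end{align*}
Moreover, $\frac34|\nabla z|^2/z+\eps\lambda z\ge\sqrt{3\eps\lambda}\,|\nabla z|\ge\eps^{3/2}h|\nabla z|$. This proves \eqref{eq:spread} with
\[
U:=\frac{(1+\eps)\lambda v\,\kappa+\langle A,\nabla b\rangle}{h}.
\]

\smallskip
\emph{The moment bound.} Let $\Theta(s):=e^{(1-\eps)s/2}$. Since $g(x)$ is dominated, $\E\,\Theta(\hat g(x)^2)\le M_0$ for every $x$. Writing $\Theta$ as a countable supremum of affine functions, we see that
\[
v\,\Theta(\kappa^2)=v\,\Theta\bigl(\mathcal G(\hat g^2)/\mathcal G1\bigr)\le\mathcal G\bigl(\Theta(\hat g^2)\bigr).
\]
Taking expectations gives $\E\,\Theta(\kappa^2)\le M_0$ almost everywhere. The same bound holds with $\kappa$ replaced by any fixed unit component of $\nabla b$. The quotient $U/S$ is a convex combination, with deterministic coefficients, of $\kappa$ and such a component. Hence $\E\,\Theta(U^2/S^2)\le M_0$. Finally,
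\[
tU\le\frac{t^2S^2}{2(1-\eps)}+\frac{1-\eps}{2}\cdot\frac{U^2}{S^2},
\]
which gives \eqref{eq:moment}.
\end{proof}

\subsection{Sums of independent copies}

We have no information on the joint law of $U$ and $\nabla b$. The next lemma shows that this hardly matters once many independent copies are added.

We use the sharp Young inequality of Beckner \cite{Beckner} and Brascamp and Lieb \cite{BL} in the following form. If $J\ge2$ and $q:=J/(J-1)$, then the $J$-fold convolution of $p\in L^q(\R^n)$ satisfies
\begin{equation}\label{eq:young}
\|p^{*J}\|_\infty\le\Bigl(\frac{q^{J-1}}{J}\Bigr)^{\frac n2}\|p\|_q^J\le\Bigl(\frac eJ\Bigr)^{\frac n2}\|p\|_q^J.
\end{equation}

\begin{lemma}\label{lem:convolution}
Let $J\ge11\eps^{-5}$ be an integer. Let $X,Y$ be random vectors in $\R^n$, with $X$ dominated. Let $U$ be a random variable satisfying \eqref{eq:moment} for some number $S$. Set
\[
p(y):=\E\Bigl[\exp\Bigl(\sqrt{n/J}\,\bigl(U-\eps^{3/2}|X-Y|\bigr)\Bigr)\gamma_\eps(y-Y)\Bigr].
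\]
Then
\[
\|p^{*J}\|_\infty\le2M_0^J(2\pi J)^{-\frac n2}\exp\Bigl(\frac n2\Bigl(\frac{S^2}{(1-\eps)^3}+\eps\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $K:=\eps^{3/2}\sqrt{nJ}$ and
\[
V:=\exp\Bigl(q\sqrt{n/J}\,U-\frac{|X|^2}{2(J-1)}\Bigr),\qquad
\Gamma(y):=\sup_{y'\in\R^n}e^{-K|y-y'|}\gamma_\eps(y').
\]
H\"older's inequality with exponents $q$ and $J$ gives
\begin{equation}\label{eq:holder}
p(y)\le\E\bigl[V\gamma_\eps(y-Y)\bigr]^{\frac1q}\;\E\bigl[e^{|X|^2/2}\,\Gamma(y-X)\bigr]^{\frac1J}.
\end{equation}
We have $\Gamma(y)=\gamma_\eps(y)$ for $|y|\le K\eps^2$, and $\Gamma(y)\le(2\pi\eps^2)^{-n/2}e^{-K|y|/2}$ otherwise. Using $|\B^n|\le(2\pi e/n)^{n/2}$ and $K^2\eps^2\ge11n$, we find
\[
\int_{\R^n}\Gamma\le1+(2\pi\eps^2)^{-\frac n2}\,n!\,|\B^n|\Bigl(\frac2K\Bigr)^n\le1+\Bigl(\frac{4en}{K^2\eps^2}\Bigr)^{\frac n2}\le2.
\]
Since $X$ is dominated, the last expectation in \eqref{eq:holder} is therefore at most $2\vartheta^{-1}(2\pi)^{-n/2}$. Integrating the $q$-th power of \eqref{eq:holder}, we obtain
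\begin{equation}\label{eq:Lq}
\|p\|_q^J\le2\vartheta^{-1}(2\pi)^{-\frac n2}(\E V)^{J-1}.
\end{equation}

Let $\ell:=\eps(J-1)$. Domination gives $\E\,e^{-|X|^2/(2\ell)}\le\vartheta^{-1}(1+1/\ell)^{-n/2}$. H\"older's inequality with exponents $1/(1-\eps)$ and $1/\eps$, together with \eqref{eq:moment}, now yields
\[
\E V\le M_0\exp\Bigl(\frac{q^2nS^2}{2J(1-\eps)^2}\Bigr)\Bigl(1+\frac1\ell\Bigr)^{-\frac{\eps n}2}.
\]
Note that $(J-1)q^2/J=q\le(1-\eps)^{-1}$ and $\ell\log(1+1/\ell)\ge1-\frac1{2\ell}\ge1-\eps$. Hence
\[
(\E V)^{J-1}\le M_0^{J-1}\exp\Bigl(\frac n2\Bigl(\frac{S^2}{(1-\eps)^3}-1+\eps\Bigr)\Bigr).
\]
Combine this with \eqref{eq:young} and \eqref{eq:Lq}.
\end{proof}

\subsection{The Sobolev inequality}

We first prove a linear inequality.

\begin{proposition}\label{prop:linear}
There is a universal constant $C_1$ with the following property. If $\eps_0:=(\log(n/\theta)/n)^{1/6}<\frac14$, then every positive Lipschitz function $f$ on $\Sigma$ satisfies
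\[
P(f)\ge e^{-C_1\eps_0}\sqrt{2\pi en}\;|\Sigma|^{-\frac1n}\int_\Sigma f.
\]
Here $\Sigma$ need not be connected.
\end{proposition}

\begin{proof}
By summing over components and by approximation, we may assume that $\Sigma$ is connected, that $f$ is smooth, and that $\int_\Sigma f=1$. Let $h>P(f)$. Take $\vartheta$ so close to $\theta$ that $\eps:=(\log(n/\vartheta)/n)^{1/6}\le\frac14$, and put
\[
J:=\lceil11\eps^{-5}\rceil,\qquad s:=\frac{\sqrt{n/J}}{h}.
\]
Let $F$ and $S$ be given by Lemma~\ref{lem:spread}, and let $(b_j,\tilde b_j,U_j)$, $1\le j\le J$, be independent copies of the random functions in that lemma. Apply Proposition~\ref{prop:cascade} with $(F,F\,d\vol_\Sigma,2h)$ in place of $(f,\mu,h)$. This gives a function $D$ and a random function $\zeta$ with $-L_F\zeta\le6\tau h$. We take $\zeta$ independent of the preceding copies.

Define
\[
\mathcal K(x):=2\vartheta^{-1}D(x)\,M_0^J(2\pi J)^{-\frac n2}\exp\Bigl(\frac n2\Bigl(\frac{S(x)^2}{(1-\eps)^3}+\eps\Bigr)\Bigr),
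\qquad\mathcal I:=\int_\Sigma F\log\mathcal K.
\]
The bounded function $a:=s^{-1}(\mathcal I-\log\mathcal K)$ satisfies $\int_\Sigma aF=0$. Hence there is a weak solution $u\in H^1(\Sigma)$ of $-L_Fu=a$ with zero Neumann data. The random function
\[
c:=u+\sum_{j=1}^J\tilde b_j+\eps\sqrt J\,\zeta
\]
satisfies $-L_Fc\le\varphi$, where
\[
\varphi:=a+h\sum_{j=1}^J\bigl(U_j-\eps^{3/2}|\nabla b_j-\nabla\tilde b_j|\bigr)+6\eps\sqrt J\,\tau h.
\]
This function lies in $L^2$ and is bounded above. Apply Lemma~\ref{lem:ABP} with the weight $F$, and use the elementary inequality $(y/n)_+^n\le(es)^{-n}e^{sy}$. We obtain
\begin{equation}\label{eq:expectation}
1\le(es)^{-n}e^{snCr}\int_\Sigma\E\bigl[e^{s\varphi(x)}k_r(x,\nabla c(x))\bigr]\,d\vol_\Sigma(x).
\end{equation}

Fix $x$ outside a null set. Let $p$ be the function of Lemma~\ref{lem:convolution} for $X=\nabla b_1(x)$, $Y=\nabla\tilde b_1(x)$, and $U=U_1(x)$. Write
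\[
\Phi(y):=\E\Bigl[e^{s\varphi(x)}k_r\Bigl(x,\nabla u(x)+\sum_j\nabla\tilde b_j(x)+\eps\sqrt J\,y\Bigr)\Bigr].
\]
The expectation in \eqref{eq:expectation} equals $\E\,\Phi(\nabla\zeta(x))$, because $\varphi$ does not depend on $\zeta$. Since $\gamma_{\eps\sqrt J}=\gamma_\eps^{*J}$, independence gives
\[
(\Phi*\gamma)(y)=e^{sa(x)+6\eps\sqrt n\,\tau}\int_{T_x\Sigma}k_r\bigl(x,\nabla u(x)+\eps\sqrt J\,y+y'\bigr)\,p^{*J}(y')\,dy'.
\]
The last integral is at most $\|p^{*J}\|_\infty$. By Proposition~\ref{prop:cascade}(2) and Lemma~\ref{lem:convolution},
\[
\E\,\Phi(\nabla\zeta(x))\le e^{sa(x)+6\eps\sqrt n\,\tau}\,\mathcal K(x)=e^{\mathcal I+6\eps\sqrt n\,\tau}.
\]
Inserting this into \eqref{eq:expectation} and letting $r\downarrow0$, we arrive at
\begin{equation}\label{eq:volume}
1\le(es)^{-n}\,|\Sigma|\,e^{\mathcal I+6\eps\sqrt n\,\tau}.
\end{equation}

It remains to estimate the exponent. We have $\log(n/\vartheta)=\eps^6n$, and $\eps\le\frac14$ forces $n>10^3$. It follows that $\tau\le2\sqrt n$ and $\log M_0\le2\eps^6n$. Also $J\le12\eps^{-5}$, so $J\log M_0\le24\eps n$. By Jensen's inequality, $\int_\Sigma F\log D\le\log\frac{13}{10}$. Together with \eqref{eq:FS}, these bounds give
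\[
\mathcal I+6\eps\sqrt n\,\tau\le-\frac n2\log(2\pi J)+\frac n2+C_1\eps n
\]
for a universal constant $C_1$. Since $s^2J=n/h^2$, the $n$-th root of \eqref{eq:volume} becomes
\[
h\,|\Sigma|^{\frac1n}\ge e^{-C_1\eps}\sqrt{2\pi en}.
\]
Let $h\downarrow P(f)$ and $\vartheta\uparrow\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
By taking $C_0\ge4$, we may assume that $\eps_0<\frac14$. Put $\mathcal C:=e^{-C_1\eps_0}\sqrt{2\pi en}$. Multiplying $f$ by a cutoff in a thin collar of $\partial\Sigma$ increases $P(f)$ by an arbitrarily small amount. It therefore suffices to consider a smooth function $f\ge0$ that vanishes near $\partial\Sigma$.

Let $K:=e^{\sqrt n}$ and $V(s):=|\{f\ge s\}|$. For almost every $s\in(0,\max f)$, the set $\{f\ge s\}$ is a compact submanifold with smooth, possibly empty, boundary. Proposition~\ref{prop:linear}, applied on this set to $\min\{f,Ks\}$, gives
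\begin{multline*}
\mathcal C\,V(s)^{-\frac1n}\int_s^{Ks}V(t)\,dt\\
\le\int_{\{s\le f<Ks\}}|\nabla f+fH|+Ks\int_{\{f\ge Ks\}}|H|+s\,\vol_{n-1}(\{f=s\}).
\end{multline*}
Integrate with respect to $ds/s$. By Fubini's theorem and the coarea formula, the right-hand side contributes at most
\[
(\log K)P(f)+\int_\Sigma f|H|+\int_\Sigma|\nabla f|\le(\sqrt n+2)P(f).
\]
Since $V$ is nonincreasing, the left-hand side contributes at least $\mathcal C\sqrt n\,I_1$, where
\[
I_1:=\int_0^{\max f}V(t)\,V(t/K)^{-\frac1n}\,dt.
\]
Let $I_2:=\int_0^\infty V(t)^{\frac{n-1}n}dt$. H\"older's inequality gives $I_2\le I_1^{\frac{n-1}n}(KI_2)^{\frac1n}$, and Minkowski's integral inequality gives $I_2\ge\|f\|_{L^{n/(n-1)}}$. Therefore
\[
P(f)\ge\frac{\sqrt n}{\sqrt n+2}\,e^{-\frac{\sqrt n}{n-1}}\,\mathcal C\,\|f\|_{L^{\frac n{n-1}}(\Sigma)}.
\]
Since $n^{-1/2}\le\eps_0$ and $\sqrt{2\pi en}\ge n(\theta|\B^n|)^{1/n}$, the theorem follows.
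\end{proof}

\section{Isoperimetric consequences and sharpness}\label{sec:applications}

The choice $f\equiv1$ in the two theorems gives the following estimate.

\begin{corollary}[Isoperimetric inequality for minimal submanifolds]
In the setting of Theorem~\ref{thm:free}, suppose that $\Sigma$ is minimal. Then, in every codimension,
\[
\frac{|\partial\Sigma|}{n(\theta|\B^n|)^{\frac1n}|\Sigma|^{\frac{n-1}n}}
\ge\max\left\{\Bigl(8\pi e\Bigl(1+\frac{\log(1/\theta)}{n}\Bigr)\Bigr)^{-\frac12},\;1-C_0\Bigl(\frac{\log(n/\theta)}n\Bigr)^{\frac16}\right\}.
\]
\end{corollary}

A standard example shows that the right-hand side cannot be replaced by any number larger than $1$, whatever the values of $n$, $m$, and $\theta$.

\begin{example}\label{ex:cone}
Let $0<\theta\le1$. Equip $M_0=\R^n$ with a smooth metric $dr^2+\phi(r)^2g_{\mathbb S^{n-1}}$, where $\phi$ is concave and $\phi'(r)\to\theta^{1/(n-1)}$ as $r\to\infty$. Then $M:=M_0\times\R^m$ has nonnegative sectional curvature and asymptotic volume ratio $\theta$. The submanifolds $\Sigma_R:=\{r\le R\}\times\{0\}$ are totally geodesic, and
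\[
|\partial\Sigma_R|\,|\Sigma_R|^{-\frac{n-1}n}\longrightarrow n\bigl(\theta|\B^n|\bigr)^{\frac1n}\qquad\text{as }R\to\infty.
\]
Hence the constant in Theorem~\ref{thm:asymptotic} is asymptotically optimal as $n\to\infty$ with $\log(1/\theta)=o(n)$.
\end{example}

\begin{remark}\label{rem:limit}
Our proofs use the ambient manifold only through Proposition~\ref{prop:random}. That proposition alone cannot imply \eqref{eq:sharp}, even up to a constant factor.

To see this, let $\theta$ be small. Give the closed unit disc $\Sigma$ the metric $\phi^{-1}|dx|^2$, where $\phi$ is positive and smooth. Let $b(x):=\langle\xi,x\rangle$, with $\xi$ uniformly distributed in the unit disc. Then $b$ is harmonic, so \eqref{eq:weak} holds with $f\equiv1$, $\eta=0$, $\beta_f=d\vol_{\partial\Sigma}$, and $g=\partial_\nu b$ on $\partial\Sigma$.

The vector $\nabla b(x)$ is uniformly distributed in a disc of radius $\sqrt{\phi(x)}$. Its density is therefore at most $\theta^{-1}\gamma$ precisely when $\phi e^{-\phi/2}\ge2\theta$. This condition defines an interval $[\phi_-,\phi_+]$, where $\phi_-\sim2\theta$ and $\phi_+\sim2\log(1/\theta)$ as $\theta\to0$. Choose $\phi$ with values in this interval, equal to $\phi_+$ on the boundary and to $\phi_-$ outside a thin collar. Then $|\partial\Sigma|^2/|\Sigma|$ is arbitrarily close to
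\[
\frac{4\pi\phi_-}{\phi_+}\sim\frac{4\pi\theta}{\log(1/\theta)},
\]
which is the order given by Theorem~\ref{thm:free} for $n=2$. We do not claim that these discs occur as minimal surfaces in nonnegatively curved manifolds with volume ratio $\theta$. The example shows only that a proof of \eqref{eq:sharp} must use more of the ambient geometry.
\end{remark}

\end{document}
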